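\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qtr}{\operatorname{qtr}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\0}{\bar 0}
\newcommand{\1}{\bar 1}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\e}{\mathfrak{e}}
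\newcommand{\p}{\mathfrak{p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\md}{\mathsf{d}}

\numberwithin{equation}{subsection}

\begin{document}

\title[Detection and Tensor Ideals for Quantum Supergroups]
{\bf Cohomological Detection and Tensor Ideals for Quantum Supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $U_q(\g)$ be the quantum supergroup of a basic classical Lie superalgebra of defect $r$, where $q$ is not a root of unity and the ground field has characteristic other than $2$. We prove that cohomology with arbitrary finite-dimensional coefficients is detected on a Hopf subalgebra of type $\mathfrak{sl}(1|1)^r$ if and only if the characteristic does not divide the order of an explicit reflection group. The proof constructs a transfer map, whose index is computed by the Kac--Wakimoto denominator identity. When detection holds, we determine the cohomology ring, identify support varieties with rank varieties, and show that thick tensor ideals are determined by rank varieties. This yields the Balmer spectrum in all types except $\mathfrak{osp}(2m|2n)$ with $2\le m\le n$, where we classify the ideals stable under the outer automorphism.
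\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The passage from local to global information in the modular representation theory of a finite group begins with the transfer. Restriction to a subgroup followed by transfer is multiplication by the index, so a Sylow subgroup sees every cohomology class. The theorems of Quillen and Chouinard then reduce questions about nilpotence and projectivity to elementary abelian subgroups, where they become questions about ranks of matrices. The theory culminates in the classification of the thick tensor ideals of the stable module category \cite{BCR}, or equivalently in the computation of its spectrum in the sense of Balmer \cite{Bal}.

\subsection{} Boe, Kujawa and Nakano \cite{BKN1} found subalgebras which play these roles for a classical Lie superalgebra $\g$ over $\C$. Lehrer, Nakano and Zhang \cite{LNZ} formulated detection with arbitrary coefficients for $\g$ of Type I, and derived from it a rank variety description of supports and the tensor product property. The description of supports was established for simple classical $\g$ with stable action in \cite{GGNW}, by means of sheaf cohomology on flag supervarieties. Serganova, Sherman and Vaintrob \cite{SS,SV,SSV} obtained a Sylow theory for supergroups by computing Berezin volumes of homogeneous spaces. The thick tensor ideals for $\mathfrak{gl}(m|n)$ were classified in \cite{BKN2}. See \cite{HN} for later results in this direction and \cite{GN} for a survey.

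This paper develops the theory for the quantum supergroups $U_q(\g)$, where the classical tools are missing. There is no group $G_{\0}$ acting on a space of odd elements, and no supermanifold to integrate over. In Type II the defining presentation does not even supply a subalgebra $U_q(\g_{\0})$. For a formal parameter in characteristic zero one can compare with $\g$ through Etingof--Kazhdan quantization \cite{Ge}. We use no such equivalence: $q$ may be any non-root of unity, and the field may have positive characteristic.

\subsection{} Let $\g$ be $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(M|2n)$, $D(2,1;\alpha)$, $G(3)$ or $F(4)$, and let $\F$ be the category of finite-dimensional weight modules for $U=U_q(\g)$ over a field $k$. A maximal set $S$ of mutually orthogonal isotropic simple roots determines a Hopf subalgebra $U_\f$ of type $\mathfrak{sl}(1|1)^r$ and a reflection group $W_S$ of type $A_{r-1}$, $B_r$ or $D_r$. These objects are introduced in Section 2.

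In Section 3 we prove that
\begin{equation}
\res:\HH^n(U,M)\longrightarrow \HH^n(U_\f,M)
\end{equation}
is injective for all $n$ and all $M\in\F$ if and only if $|W_S|\ne0$ in $k$. In that case it has a natural left inverse (Theorem~\ref{T:detect}). The part of the index is played by the modified dimension, taken over $U_\f$, of a typical $U$-module. This number turns out to be one side of the Kac--Wakimoto denominator identity, and the other side is $|W_S|$ times a unit.

Suppose that $|W_S|\neq0$ in $k$. In Section 4 we attach to each bounded complex $M$ a rank variety $\X(M)\subseteq\f_{\1}=k^{2r}$, using quantum versions of the Duflo--Serganova functors. It is stable under a group $N$ which is an extension of $W_S$ by a torus. We prove that
\begin{equation}
\HH^\bullet(U,k)\cong k[t_1,\dots,t_r]^{W_S},\qquad \deg t_i=2,
\end{equation}
and that the cohomological support of $M$ is the invariant-theoretic quotient of $\X(M)$ by $N$. The tensor product property follows (Theorems~\ref{T:ring} and~\ref{T:support}).

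Section 5 concerns tensor ideals. For every $\g$, a complex $M$ lies in the thick tensor ideal generated by $M'$ exactly when $\X(M)\subseteq\X(M')$ (Theorem~\ref{T:generate}). Unless $\g=\mathfrak{osp}(2m|2n)$ with $2\le m\le n$, we show that every $N$-stable closed cone is a rank variety, so that
\begin{equation}
\operatorname{Spc}(\operatorname{Stab}\F)\cong N\text{-}\operatorname{Proj}k[\f_{\1}]
\end{equation}
(Theorem~\ref{T:classify}). For the excluded family we realize only the cones which are also stable under the outer automorphism, and so we classify only the ideals stable under it. Roots of unity are not treated in this paper.

\section{Detecting subalgebras}

\subsection{Notation: }\label{S:notation} Let $\g$ be one of the complex Lie superalgebras listed above, of defect $r\ge1$. Write $\mathfrak t$ for a Cartan subalgebra, $\Delta=\Delta_{\0}\cup\Delta_{\1}$ for the roots, $W$ for the Weyl group and $(\,,)$ for the invariant form on $\mathfrak t^*$. Fix a base $\Pi=\{\alpha_1,\dots,\alpha_\ell\}$ such that $S=\{\alpha_1,\dots,\alpha_r\}$ consists of mutually orthogonal isotropic roots. For $\mathfrak{gl}$ and $\mathfrak{osp}$ we take the base given by an ordering that begins $\epsilon_1,\delta_1,\dots,\epsilon_r,\delta_r$, so that $\alpha_i=\epsilon_i-\delta_i$ for $i\le r$. Let $\rho$ be the Weyl vector and $w\cdot\lambda=w(\lambda+\rho)-\rho$. Note that $(\rho,\alpha_i)=0$ for $i\le r$.

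Let $X\subset\mathfrak t^*$ be the character lattice of a maximal torus in a connected reductive group $G_{\0}$ with Lie algebra $\g_{\0}$. We assume that $X$ contains $\Delta$, that it contains the $\epsilon_i,\delta_j$ for $\mathfrak{gl}$ and $\mathfrak{osp}$, and that the parity of roots extends to a homomorphism $\mu\mapsto|\mu|$ from $X$ to $\Z_2$. For instance, one may take the span of the $\epsilon_i,\delta_j$, or the root lattice in the exceptional cases. The set $X^+\subset X$ of highest weights of finite-dimensional simple $\g$-modules is Zariski dense in $\mathfrak t^*$.

The stabilizer of $S\cup-S$ in $W$ induces a group $W_S$ of signed permutations of $S$. Its type is
\begin{itemize}
\item $A_{r-1}$ for $\mathfrak{gl}(m|n)$;
\item $D_r$ for $\mathfrak{osp}(2m|2n)$ with $m\le n$ (the trivial group if $m=1$);
\item $B_r$ in all other cases.
\end{itemize}
By the tables of \cite{BKN1}, the classical cohomology ring $\HH^\bullet(\g,\g_{\0},\C)=S^\bullet(\g_{\1}^*)^{G_{\0}}$ is polynomial, and its degrees are twice the fundamental degrees of $W_S$ acting on $\C^r$.

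Let $\Gamma\subset\C$ be the additive group generated by $(X,X)$. Fix an algebraically closed field $k$ with $\operatorname{char}k\ne2$ and an \emph{injective} homomorphism $\Gamma\to k^\times$, $a\mapsto q^a$. When the form can be scaled so that $\Gamma=\Z$, this is just an element $q$ which is not a root of unity. The general formulation covers $D(2,1;\alpha)$ with $\alpha$ irrational.

\subsection{Quantum supergroups: } The Hopf superalgebra $U=U_q(\g)$ has generators $K_\mu$ $(\mu\in X)$, which span the group algebra of $X$, and $E_i,F_i$ of weights $\pm\alpha_i$ and parity $|\alpha_i|$. Conjugation by $K_\mu$ multiplies an element of weight $\lambda$ by $q^{(\mu,\lambda)}$. With $K_i=K_{\alpha_i}$, the supercommutators and the coproduct are given by
\[
[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1}),\qquad E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i,
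\]
and the $K_\mu$ are grouplike. We impose all quantum Serre relations, so that the two halves $U^\pm$ are Nichols algebras. The square of the antipode is conjugation by $K_{-2\rho}$.

A \emph{weight module} is an $X$-graded module $M$ in which $M_\lambda$ has parity $|\lambda|$ and $K_\mu$ acts on $M_\lambda$ by $q^{(\mu,\lambda)}$. Let $\F$ be the category of finite-dimensional weight modules, $\D$ its bounded derived category, and $\HH^n(U,M)=\Ext^n_\F(k,M)$. Verma modules and their simple quotients are denoted by $M(\lambda)$ and $L(\lambda)$.

After the parity operator is adjoined, weight modules become modules for the Drinfeld double of \cite{He,HY2} with bicharacter $(-1)^{|\lambda||\mu|}q^{(\lambda,\mu)}$. Its root system consists of the indivisible roots of $\g$. Those papers work over an arbitrary field, and we use the following results.

\begin{itemize}
\item[(Q1)] $U$ has a triangular decomposition, and $M(\lambda)$ has the same character as the Verma module of $\g$. The rigid category $\F$ is braided by the $R$-matrix of the double (cf.\ \cite{AY}).
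\item[(Q2)] Say that $\lambda,\mu$ are \emph{linked} if $\lambda+\rho$ and $\mu+\rho$ are joined by steps $\nu\mapsto w\nu$ with $w\in W$, and $\nu\mapsto\nu+\beta$ with $\beta$ an isotropic root orthogonal to $\nu$. If $L(\mu)$ is a composition factor of $M(\lambda)$, then $\mu$ is linked to $\lambda$.
\item[(Q3)] Define $U(\Pi')$ in the same way for every base $\Pi'$. If $\Pi''$ is the ordinary or odd reflection of $\Pi'$ in $\alpha\in\Pi'$, there is a Lusztig isomorphism of algebras $T_\alpha:U(\Pi'')\to U(\Pi')$ which fixes the $K_\mu$ and preserves weights. The $T_\alpha$ satisfy the braid relations of the Weyl groupoid up to \emph{rescalings} $E_\beta\mapsto c_\beta E_\beta$, $F_\beta\mapsto c_\beta^{-1}F_\beta$. Their composite along a minimal gallery between two bases containing $\beta$ sends $E_\beta,F_\beta$ to multiples of $E_\beta,F_\beta$.
\end{itemize}

For (Q3) see \cite[Section 6]{He}. Statement (Q2) follows from the Shapovalov determinant of \cite{HY2} by the usual Jantzen filtration argument. Indeed, the factor attached to an indivisible positive root $\beta$ and an integer $j$ vanishes at $\lambda$ when $q^{2(\lambda+\rho,\beta)-j(\beta,\beta)}=(-1)^{(j-1)|\beta|}$. Since $a\mapsto q^a$ is injective with torsion-free image, these are the classical conditions. Linked weights have the same classical central character, hence the same atypicality.

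\subsection{The action of the Weyl group: } Let $w$ be an isometry of $X$ preserving $\Delta$ and the parity. A gallery from $\Pi$ to $w\Pi$ makes $M\in\F$ into a $U(w\Pi)$-module. Relabelling generators and weights by $w$, we obtain ${}^wM\in\F$ with $({}^wM)_\mu=M_{w\mu}$.

\begin{lem}\label{L:weyl} Up to isomorphism, the functor $M\mapsto{}^wM$ does not depend on the gallery.
\begin{itemize}
\item[(a)] If $w\in W$, it is isomorphic to the identity functor.
\item[(b)] Suppose that $w$ stabilizes $S\cup-S$. For a suitable gallery and $i\le r$, the pair $(E_i,F_i)$ acts on ${}^wM$ as $(c_iE_j,c_i^{-1}F_j)$ if $w\alpha_i=\alpha_j$, and as $(c_iK_jF_j,-c_i^{-1}K_j^{-1}E_j)$ if $w\alpha_i=-\alpha_j$. Here $c_i\in k^\times$.
\end{itemize}
\end{lem}

\begin{proof} Call an automorphism \emph{inner} if twisting by it is isomorphic to the identity on finite-dimensional weight modules. Rescalings are inner, being implemented by diagonal operators.

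Let $\alpha$ be non-isotropic. After relabelling by $s_\alpha$, the map $T_\alpha$ is Lusztig's automorphism up to rescaling. It is implemented by the quantum Weyl group element of $U_q(\mathfrak{sl}_2)$ \cite[8.6--8.13]{Ja}; that computation involves only the relations between $E_\alpha,F_\alpha$ and one further generator. If $\alpha$ is odd, one first multiplies the generators by sign characters of $X$, which gives the same relations with $q^{(\alpha,\alpha)}$ replaced by its negative. So $T_\alpha$ is inner.

Let $\alpha$ be isotropic, and put $e=E_\alpha$, $f=F_\alpha$, $K=K_\alpha$. Up to rescaling, $T^+=T_\alpha$ and $T^-=T_{-\alpha}^{-1}$ fix the generators attached to the other simple roots orthogonal to $\alpha$. They send the remaining generators to $K^{\pm1}f$, $-K^{\mp1}e$ and multiples of
\[
e_\beta^\pm=eE_\beta-(-1)^{|\beta|}q^{\pm(\alpha,\beta)}E_\beta e,\qquad
f_\beta^\pm=fF_\beta-(-1)^{|\beta|}q^{\pm(\alpha,\beta)}F_\beta f .
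\]
The element $v=1+Kfe$ has inverse $1-K^{-1}fe$. From $e^2=f^2=0$, $ef+fe=K-K^{-1}$ and $[f,E_\beta]=[e,F_\beta]=0$ one finds
\[
vev^{-1}=K^{-2}e,\qquad vfv^{-1}=K^2f,\qquad ve_\beta^-=e_\beta^+v,\qquad vf_\beta^-=q^{-2(\alpha,\beta)}f_\beta^+v .
\]
Thus $T^+$ and $vT^-(\cdot)v^{-1}$ differ by a rescaling, and $T_\alpha T_{-\alpha}$ is inner in this case too.

The Weyl groupoid is presented by the involution relations and the braid relations \cite[Theorem 1]{HY1}. Hence the functor attached to a gallery depends only on its endpoints, and twisting by a product is isomorphic to successive twisting. Now $W$ is generated by reflections $s_\alpha$ with $\alpha$ a non-isotropic member of some base $\Pi'$. Using a gallery $\Pi\to\Pi'\to s_\alpha\Pi'\to s_\alpha\Pi$, we see that twisting by $s_\alpha$ is conjugate to twisting by $T_\alpha$. This proves (a).

For (b), let $\Pi''$ be obtained from $w\Pi$ by the odd reflections in $w\Pi\cap-S$. Then $S\subseteq\Pi\cap\Pi''$. Take a minimal gallery from $\Pi$ to $\Pi''$, follow it by these odd reflections, and apply (Q3) and the formulas for $T^+$.
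\end{proof}

\subsection{Typical modules: } Put
\[
\check R=\prod_{\gamma\in\Delta_{\0}^+}(1-e^{-\gamma})\Big/\prod_{\beta\in\Delta_{\1}^+}(1-e^{-\beta}),\qquad
\sgn'(w)=(-1)^{|w\rho-\rho|}\sgn(w).
\]
The next result is proved as in \cite{Kac} and \cite{AYY}. We recall the argument to show that it works for all $(k,q)$.

\begin{prop}\label{P:typical} For $\lambda\in X$, the module $L(\lambda)$ is finite-dimensional if and only if $\lambda\in X^+$. If $\lambda\in X^+$ is typical, then no other weight of $X^+$ is linked to $\lambda$, the module $L(\lambda)$ is projective in $\F$, and its supercharacter is
\begin{equation}\label{E:kac}
\sch L(\lambda)=(-1)^{|\lambda|}\check R^{-1}\sum_{w\in W}\sgn'(w)e^{w\cdot\lambda}.
\end{equation}
\end{prop}

\begin{proof} Follow the highest weight $\mu$ of $L(\lambda)$ along a gallery from $\Pi$ to $-\Pi$. An odd reflection in $\alpha$ fixes $\mu$ if $(\mu,\alpha)=0$, and replaces it by $\mu-\alpha$ otherwise. After a non-isotropic reflection there is a highest weight, namely $s_\alpha\mu$, exactly when $2(\mu,\alpha)/(\alpha,\alpha)$ is a non-negative integer which is even if $\alpha$ is odd. The module is finite-dimensional exactly when the process reaches $-\Pi$. The same rules hold for $\g$.

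For typical $\lambda$ the linkage class is $W\cdot\lambda$. So the character of $L(\lambda)$ is a combination of those of the $M(w\cdot\lambda)$. It is $W$-invariant by Lemma~\ref{L:weyl}(a), which forces \eqref{E:kac}. Two linked typical weights in $X^+$ therefore give the same character, and are equal. Finally, a non-split extension between simple modules is a highest weight module, possibly after applying the contravariant duality which interchanges $E_i$ and $F_i$. Its two highest weights are distinct and linked. Hence $L(\lambda)$ is projective.
\end{proof}

Since $\F$ is rigid, it follows that $\F$ has enough projectives, that these are the summands of the modules $L(\lambda)\otimes M$, and that projectives and injectives coincide.

\subsection{The detecting subalgebra: } Let $U_\f$ be the Hopf subalgebra generated by all $K_\mu$ and by the $E_i,F_i$ with $i\le r$. These $2r$ odd elements square to zero and anticommute, except that $[E_i,F_i]=K_i-K_i^{-1}$, which is central in $U_\f$. Define $\F_\f$ and $\D_\f$ as for $U$. A module in $\F_\f$ is a direct sum of pieces on whose weights $\mu$ the numbers $a_i=(\mu,\alpha_i)$ are constant. On such a piece $E_i,F_i$ act through a simple Clifford algebra if $a_i\ne0$, and through an exterior algebra if $a_i=0$. In particular, the simple module $L_\f(\mu)$ of highest weight $\mu$ is projective if every $a_i$ is nonzero.

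Choose a homomorphism $h:X\to\Q$ which is $0$ on $S$ and $1$ on $\Pi\setminus S$. For a weight module $M$, the sum $M_{\langle j\rangle}$ of the $M_\mu$ with $h(\mu)=j$ is a $U_\f$-summand.

\begin{lem}\label{L:layer} Let $\mathcal I$ be a class of objects of $\F_\f$ which is closed under tensoring with arbitrary objects and has the two-out-of-three property for short exact sequences. If $L_\f(\mu)\in\mathcal I$ for all $\mu$ linked to $\lambda$, then $L(\lambda)_{\langle j\rangle}\in\mathcal I$ for all $j$.
\end{lem}

\begin{proof} Let $U_\p$ be the Hopf subalgebra generated by $U_\f$ and $U^-$. It projects onto $U_\f$, so by \cite{Ra} it is a smash product $B\,\#\,U_\f$. The $B_{\langle j\rangle}$ are finite-dimensional $U_\f$-modules under the adjoint action. The parabolic Verma module $M'(\mu)=U_\p\otimes_{U_\f}L_\f(\mu)$ is a quotient of $M(\mu)$, and it restricts to $B\otimes L_\f(\mu)$. Hence $M'(\mu)_{\langle j\rangle}\in\mathcal I$ for all $\mu$ linked to $\lambda$.

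We show that $L(\mu)_{\langle j\rangle}\in\mathcal I$ for these $\mu$ by induction on $h(\mu)-j$. By (Q2), the kernel of $M'(\mu)_{\langle j\rangle}\to L(\mu)_{\langle j\rangle}$ has a finite filtration with sections $L(\mu')_{\langle j\rangle}$, where $\mu'$ is linked to $\lambda$ and $h(\mu')\le h(\mu)-1$. So the kernel is in $\mathcal I$, and the claim follows.
\end{proof}

Taking for $\mathcal I$ the projective modules, we see that typical simple modules are projective over $U_\f$. Consequently \emph{restriction from $\F$ to $\F_\f$ preserves projectives and injectives.}

\section{Cohomological Embedding}

\subsection{The modified dimension: } For $P\in\F_\f$, write $\HH^0(U_\f,P)=\Hom(k,P)$ for the invariants and $\HH_0(U_\f,P)=\Hom(P,k)^*$ for the coinvariants, and similarly for $U$. Put $\Lambda=E_1F_1\cdots E_rF_r$. If $P$ is projective, its summand with all $a_i=0$ is free over an exterior algebra whose socle is spanned by $\Lambda$. Therefore
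\begin{equation}\label{E:norm}
\Lambda:\HH_0(U_\f,P)\xrightarrow{\ \sim\ }\HH^0(U_\f,P).
\end{equation}
Apply this to the projective module $\End_k(P)$. There is an operator $g$ of weight zero with $\Lambda.g=\mathrm{id}_P$, and its class in the coinvariants is unique. The quantum trace $\qtr(g)=\operatorname{str}(K_{-2\rho}\,g)$ is an invariant functional, so
\[
\md(P)=\qtr(g)
\]
is well defined. It is additive on direct sums. This is a modified dimension in the sense of \cite{GKP}; see \cite{BBG} for the relation between such dimensions and integrals.

Let $k[\Gamma^r]$ be the group algebra, with basis $\{\tau^a\}$. It is a domain. Define a ring homomorphism $\pi:\Z[X]\to k[\Gamma^r]$ and a linear form $\omega$ on $k[\Gamma^r]$ by
\[
\pi(e^\mu)=q^{-(2\rho,\mu)}\tau^{((\mu,\alpha_1),\dots,(\mu,\alpha_r))},\qquad
\omega(\tau^a)=\begin{cases}\prod_i(q^{2a_i}-1)^{-1}&\text{if all }a_i\ne0,\\ 0&\text{otherwise.}\end{cases}
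\]
Observe that $\pi(e^{\alpha_i})=1$ for $i\le r$.

\begin{lem}\label{L:dim} If $P\in\F_\f$ is projective, then $f_P=\sch P/\prod_{i\le r}(1-e^{-\alpha_i})$ lies in $\Z[X]$ and $\md(P)=\omega(\pi(f_P))$.
\end{lem}

\begin{proof} We may assume that $P$ is indecomposable. It is then a tensor product of $r$ factors, the $i$th being the two-dimensional Clifford module if $a_i\ne0$ and the regular module of the exterior algebra if $a_i=0$. This gives $f_P\in\Z[X]$. The element $K_{-2\rho}$ acts on $P$ by a scalar, and $E_iF_i$ acts on $\End_k(P)$ by $g\mapsto q^{a_i}[E_i,[F_i,g]]$. So we can take $g=g_1\otimes\dots\otimes g_r$, where $g_i$ solves the problem for the $i$th factor.

If $a_i=0$, take $g_i=\pm\partial_{E_i}\partial_{F_i}$. Then $g$ is nilpotent, and both sides of the formula vanish. If $a_i\neq0$, the projection $\varpi$ onto the highest weight line satisfies $[F_i,\varpi]=F_i$, so we take $g_i=\varpi/(q^{2a_i}-1)$. When all $a_i\ne0$ we have $P=L_\f(\mu)$ and $f_P=(-1)^{|\mu|}e^\mu$, and both sides equal $(-1)^{|\mu|}q^{-(2\rho,\mu)}\prod_i(q^{2a_i}-1)^{-1}$.
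\end{proof}

\subsection{The index: } We need the denominator identity stated by Kac and Wakimoto \cite{KW} and proved in general by Gorelik. We use the version summed over the whole Weyl group \cite[Theorem 1.1]{GKMP}:
\begin{equation}\label{E:KW}
\sum_{w\in W}\sgn'(w)\,\frac{e^{w\rho-\rho}}{\prod_{i\le r}(1-e^{-w\alpha_i})}=|W_S|\,\check R .
\end{equation}
The constant is tabulated there as $r!$, $2^{r-1}r!$ or $2^rr!$, according to the three cases in Section~\ref{S:notation}.

\begin{prop}\label{P:index} If $\lambda\in X^+$ is typical, then $\md(L(\lambda))$ is $|W_S|$ times a nonzero element of $k$.
\end{prop}

\begin{proof} First consider the images under $\pi$ of the factors $1-e^{-\gamma}$ of $\check R$ with $\gamma\notin S$. For $a\in\Gamma^r\setminus\{0\}$, take the positive roots $\gamma$ with $(\gamma,\alpha_j)=a_j$ for all $j\le r$, and choose $i$ with $a_i\ne0$. Their root spaces form a module for the subalgebra $\mathfrak{sl}(1|1)\subset\g$ attached to $\alpha_i$, on which the center acts invertibly. So these roots fall into pairs $\{\gamma,\gamma+\alpha_i\}$. The two members of a pair have opposite parity and give the same nonzero element $\pi(1-e^{-\gamma})$. These factors cancel.

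The roots outside $\pm S$ which are orthogonal to $S$ form the root system $\Delta'$ of a reductive Lie algebra or of some $\mathfrak{osp}(1|2j)$. For $D(2,1;\alpha)$, $G(3)$ and $F(4)$ it is empty, $A_1$ and $A_2$ respectively. By the pairing just described, $\rho$ differs from the Weyl vector $\rho'$ of $\Delta'$ by an element of $\frac12\Z S$. Hence $(\rho,\gamma)=(\rho',\gamma)\ne0$ for $\gamma\in\Delta'$, and $\pi(1-e^{-\gamma})$ is a nonzero scalar. Now \eqref{E:kac} gives
\[
\pi(f_{L(\lambda)})=\kappa\sum_{w\in W}\sgn'(w)\,\pi(e^{w\cdot\lambda}),\qquad\kappa\in k^\times .
\]

Put $\nu=\lambda+\rho$. It is regular and typical, so it is orthogonal to no root. We have $(w^{-1}\cdot\lambda,\alpha_i)=(\nu,w\alpha_i)$ and $(\rho,w^{-1}\cdot\lambda)=(\rho,\lambda)+(\nu,w\rho-\rho)$. By Lemma~\ref{L:dim},
\[
\md(L(\lambda))=(-1)^r\kappa\,q^{-(2\rho,\lambda)}\sum_{w\in W}\sgn'(w)\frac{q^{-(2\nu,w\rho-\rho)}}{\prod_{i\le r}(1-q^{(2\nu,w\alpha_i)})}.
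\]
The sum is the left side of \eqref{E:KW} evaluated at $e^\mu=q^{-(2\nu,\mu)}$. No factor of the numerator or denominator of $\check R$ vanishes at this point.
\end{proof}

\subsection{The transfer: } We can now prove the detection theorem.

\begin{thm}\label{T:detect} The following are equivalent.
\begin{itemize}
\item[(a)] $|W_S|\ne0$ in $k$.
\item[(b)] There are linear maps $\tr:\Hom_{\D_\f}(M,M')\to\Hom_\D(M,M')$, natural in $M,M'\in\D$, such that $\tr\circ\res=\mathrm{id}$.
\item[(c)] The map $\res:\HH^n(U,M)\to\HH^n(U_\f,M)$ is injective for all $n\ge0$ and all $M\in\F$.
\end{itemize}
\end{thm}

\begin{proof} For projective $P\in\F$, use \eqref{E:norm} to form the natural map
\[
\vartheta_P:\HH^0(U,P)\hookrightarrow\HH^0(U_\f,P)\xrightarrow{\ \Lambda^{-1}\ }\HH_0(U_\f,P)\twoheadrightarrow\HH_0(U,P).
\]
Let $P=\End_k(L)$ with $L$ simple and typical. The source is spanned by $\mathrm{id}_L$, the target is identified with $k$ by $\qtr$, and $\vartheta_P(\mathrm{id}_L)=\md(L)$.

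Assume (a). Then this $\vartheta_P$ is nonzero by Proposition~\ref{P:index}. Each of the functors $\HH^0(U,-)$ and $\HH_0(U,-)$ is nonzero on exactly one indecomposable projective, and is one-dimensional there. So the two projectives coincide, and $\vartheta_P$ is an isomorphism for \emph{every} projective $P$. Following the last two arrows above by $\vartheta_P^{-1}$ gives a natural retraction $\HH^0(U_\f,P)\to\HH^0(U,P)$.

Apply this retraction termwise to an injective resolution of $M\in\D$, which is also an injective resolution over $U_\f$. We get a natural left inverse to $\Hom_\D(k,M)\to\Hom_{\D_\f}(k,M)$. Since $\Hom(M,M')=\Hom(k,M'\otimes M^*)$ in both categories, (b) follows. Clearly (b) implies (c).

Suppose that (a) fails. The injective hull $I$ of $k$ is a summand of $\End_k(L)$, so $\vartheta_I=0$. Write a generator of its socle as $\Lambda v$ with $v$ of weight zero. The head of $I$ is one-dimensional, as for comodules over any co-Frobenius Hopf algebra (see \cite{AC}). The image of $v$ in the head is zero: by weights if the head is nontrivial, and because $\vartheta_I=0$ otherwise. So $v\in\operatorname{rad}I$, and over $U_\f$ the inclusion $k\to\operatorname{rad}I$ factors through a projective. Over $U$ it does not, since $I$ does not embed in $\operatorname{rad}I$. It therefore defines a nonzero class in $\HH^1(U,\Omega\operatorname{rad}I)$ with zero restriction, and (c) fails.
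\end{proof}

\emph{For the rest of the paper we assume that $|W_S|\ne0$ in $k$.} Equivalently, $\operatorname{char}k$ is zero or is an odd prime greater than $r$.

\section{Support Varieties}

\subsection{Rank varieties: } Let $\f_{\1}=k^{2r}$, with coordinate ring $R=k[x_1,y_1,\dots,x_r,y_r]$. Give $x_i,y_i$ degree one and weights $-\alpha_i,\alpha_i$ respectively. Put $t_i=x_iy_i$ and $t=(t_1,\dots,t_r):\f_{\1}\to k^r$. The torus $N_0=(k^\times)^r$ acts by $(x_i,y_i)\mapsto(c_ix_i,c_i^{-1}y_i)$, with quotient map $t$. A signed permutation lifts to $\f_{\1}$ by permuting the pairs of coordinates and applying $(x,y)\mapsto(-y,x)$ at each change of sign. Let $N$ be generated by $N_0$ and the lifts of $W_S$. Then $N/N_0=W_S$ acts on $k^r$ by signed permutations.

For $z\in\f_{\1}$, let $I(z)$ be the set of $i$ with $(x_i(z),y_i(z))\ne(0,0)$, and let $\rk z=|I(z)|$. For a bounded complex $(M,d)$ over $U_\f$, let $M^{[z]}$ be the sum of the weight spaces whose weights are orthogonal to $\alpha_i$ for all $i\in I(z)$. The operator $\partial_z=\sum_i(x_i(z)E_i+y_i(z)F_i)$ squares to zero on $M^{[z]}$. With the usual signs, define
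\[
\DS_z(M)=\HH(M^{[z]},d+\partial_z),\qquad \X(M)=\{z\in\f_{\1}:\DS_z(M)\ne0\}.
\]
The functors $\DS_z$ take values in $\Z_2$-graded spaces and send triangles to long exact sequences. They are modeled on the Duflo--Serganova functors \cite{GHSS}.

Let $M^\circ$ be the summand of $M$ whose weights are orthogonal to all of $S$. On such modules the $E_i,F_i$ act as primitive generators of an exterior algebra. Put
\[
\K(M)=\Big(R\otimes M^\circ,\ d+\sum_i(x_iE_i+y_iF_i)\Big),\qquad \E(M)=\HH(\K(M)).
\]
On objects with $M=M^\circ$, the functor $\K$ is the Bernstein--Gelfand--Gelfand equivalence (see \cite{ABIM}). It is a monoidal equivalence onto perfect dg $R$-modules graded by weights orthogonal to $S$. In particular $\E(M)$ is a finitely generated $R$-module, $\Hom_{\D_\f}(k,M[n])$ is its part of degree $n$ and weight zero, and $\HH^\bullet(U_\f,k)=k[t_1,\dots,t_r]$. Graded by the sum of degree and parity, $\K(M)$ is a $\Z_2$-graded complex of finite free $R$-modules. Its fiber at $z$ is a direct summand of $(M^{[z]},d+\partial_z)$.

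\begin{prop}\label{P:rank} Let $M,M'\in\D_\f$.
\begin{itemize}
\item[(a)] Each $\DS_z$ is monoidal. Hence $\X(M\otimes M')=\X(M)\cap\X(M')$ and $\X(M^*)=\X(M)$.
\item[(b)] $\X(M)$ contains the support of $\E(M)$, and it is the zero set of the annihilator of $\coev_M\in\E(M\otimes M^*)$. In particular it is a closed $N_0$-stable cone.
\item[(c)] If $M\in\D$, then $\X(M)$ is $N$-stable.
\end{itemize}
\end{prop}

\begin{proof} (a) The complex $(M\otimes M')^{[z]}$ is a sum of pieces indexed by $(a_i)_{i\in I(z)}$, on which $K_i$ acts by $q^{a_i}$ in the first factor and by $q^{-a_i}$ in the second. For $a=0$ the piece is the tensor product of the complexes $M^{[z]}$ and $M'^{[z]}$. If $a_i\ne0$, then on the corresponding piece
\[
[\partial_z,F_i\otimes1]=x_i(z)(q^{a_i}-q^{-a_i}),\qquad[\partial_z,E_i\otimes1]=y_i(z)(q^{2a_i}-1).
\]
One of these scalars is nonzero, so the piece is contractible. Now apply the K\"unneth formula.

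(b) A $\Z_2$-graded finite free complex with acyclic fiber at $z$ is acyclic near $z$. This gives the first claim. It also shows that $\coev_M$ vanishes near any $z\notin\X(M)$. If $z\in\X(M)$, then $\DS_z(\coev_M)$ is the coevaluation of a nonzero space, so $\coev_M$ does not vanish near $z$.

(c) By Lemma~\ref{L:weyl}(b), $\X({}^wM)$ is the translate of $\X(M)$ by a lift of $w^{-1}$. By Lemma~\ref{L:weyl}(a) it equals $\X(M)$.
\end{proof}

\subsection{The cohomology ring: } Detection shows that $\HH^\bullet(U,k)$ lives in even degrees. This prevents it from changing when $k$ and $q$ vary.

\begin{thm}\label{T:ring} Restriction is an isomorphism $\HH^\bullet(U,k)\cong k[t_1,\dots,t_r]^{W_S}$.
\end{thm}

\begin{proof} The map is injective by Theorem~\ref{T:detect}, and its image is invariant by Lemma~\ref{L:weyl}. The ring of invariants has the same Hilbert series as $\HH^\bullet(\g,\g_{\0},\C)$. It remains to show that $\HH^\bullet(U,k)$ does too.

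Fix a typical $\lambda\in X^+$, and put $L=L(\lambda)$ and $B=L^*\otimes L$. The evaluation map $B\to k$ gives a projective resolution $\cdots\to B^{\otimes2}\to B\to k$. So $\HH^\bullet(U,k)$ is the cohomology of the complex $C^n=\Hom_U(B^{\otimes(n+1)},k)$. The dimension of $C^n$ is the multiplicity of $L$ in $L\otimes B^{\otimes n}$. By (Q2) and Proposition~\ref{P:typical}, this is the coefficient of $M(\lambda)$ when the character of $L\otimes B^{\otimes n}$ is expanded in Verma characters. By \eqref{E:kac} it is independent of $(k,q)$, and it is the same as for $\g$.

Consider a valuation ring $\OO$ in either of the following situations.
\begin{itemize}
\item[(i)] $\OO$ is the ring of a place from the fraction field $\Q(\Gamma)$ of $\Z[\Gamma]$ to $k$, extending $a\mapsto q^a$.
\item[(ii)] $\OO=\C[[\hbar]]$ and $q^a=\exp(\hbar a)$. Here we replace $F_i$ by $F_i/2\hbar$, so that the commutation relations and the coproduct reduce modulo $\hbar$ to the classical ones.
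\end{itemize}
In both cases the fraction field contains $\Q(\Gamma)$. Form $L$ over the fraction field, and let $L_\OO$ be the $\OO$-span of the monomials in the $F_i$ applied to a highest weight vector. It is stable under the generators. It is finitely generated and torsion-free, hence free. Its special fiber maps onto the simple module of highest weight $\lambda$, for $(k,q)$ in case (i) and for $\g$ in case (ii). The two have the same character by \eqref{E:kac}, so they are equal.

The invariant functionals on the lattices $B_\OO^{\otimes(n+1)}$ form a complex $C_\OO$ of finite free $\OO$-modules. Each term is saturated in the dual lattice. So the special fiber of $C_\OO$ embeds in the complex $C$ for $(k,q)$, respectively for $\g$, and equality holds by dimension. In both cases the special fiber has cohomology only in even degrees.

Over a valuation ring, $C_\OO$ is a direct sum of shifts of $\OO$ and of complexes $\OO\xrightarrow{c}\OO$ with $c\ne0$. A non-unit $c$ would contribute to two consecutive degrees of the special fiber. Hence the special and generic fibers have the same Hilbert series. The generic fibers in (i) and (ii) differ only by a field extension, which completes the proof.
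\end{proof}

\subsection{Comparing support varieties and rank varieties: } For $M\in\D$, let $\V(M)\subseteq k^r/W_S$ be the variety of the annihilator of $\Ext^\bullet(M,M)$ in $\HH^\bullet(U,k)$. Let $\e_{\1}\subset\f_{\1}$ be the subspace on which $x_i=y_i$ for all $i$. Its stabilizer $W(\e)$ in $N$ is finite, and $t$ identifies $\e_{\1}/W(\e)$ with $k^r/W_S$. The next result is the quantum counterpart of the rank variety theorem of \cite[Section 5.2]{LNZ}, with no restriction on the type.

\begin{thm}\label{T:support} Let $M,M'\in\D$. Then
\begin{itemize}
\item[(a)] $\V(M)=t(\X(M))/W_S\cong(\X(M)\cap\e_{\1})/W(\e)$;
\item[(b)] $\V(M\otimes M')=\V(M)\cap\V(M')$.
\end{itemize}
\end{thm}

\begin{proof} A class annihilates $\Ext^\bullet(M,M)$ if and only if it annihilates $\coev_M$. By Theorem~\ref{T:detect} this can be tested over $U_\f$. By Theorem~\ref{T:ring} and Proposition~\ref{P:rank}(b), the annihilator is thus the intersection of $R^N$ with an $N_0$-stable ideal defining $\X(M)$. This gives the equality in (a). Each fiber of $t$ has a unique closed $N_0$-orbit, and this orbit contains the points of $\e_{\1}$ in the fiber. Therefore $\X(M)\cap\e_{\1}$ is the full preimage of $\V(M)$ in $\e_{\1}$. This proves the rest of (a), and (b) follows from Proposition~\ref{P:rank}(a).
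\end{proof}

\subsection{Nilpotence: } The following argument goes back to Hopkins \cite{Ho}.

\begin{lem}\label{L:nil} Let $P$ be a $\Z_2$-graded complex of finite free $R$-modules, and let $f$ be an even cycle which is a boundary in the fiber at every $z\in\f_{\1}$. Then some $f^{\otimes n}$ is a boundary.
\end{lem}

\begin{proof} Suppose not, and choose an ideal $J$ maximal among those modulo which no $f^{\otimes n}$ is a boundary. If $f^{\otimes m}$ is a boundary modulo $J_1$ and $f^{\otimes n}$ is a boundary modulo $J_2$, then $f^{\otimes(m+n)}$ is a boundary modulo $J_1J_2$. So $J$ is prime.

Work over $R/J$. The cokernel of the differential is free on a dense open set, and the image of $f$ vanishes at all closed points. Hence $sf$ is a boundary for some $s\ne0$. By maximality, $f^{\otimes n}=du+sg$ for some $n$, $u$ and $g$, and $g$ is a cycle because $R/J$ is a domain. Then $f^{\otimes(n+1)}=d(f\otimes u)+sf\otimes g$ is a boundary, a contradiction.
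\end{proof}

\begin{thm}\label{T:nil} A morphism $f:k\to M$ in $\D$ satisfies $f^{\otimes n}=0$ for some $n$ if and only if $\DS_z(f)=0$ for all $z\in\f_{\1}$.
\end{thm}

\begin{proof} The condition is necessary since $\DS_z$ is monoidal. Conversely, $\res f$ factors through $M^\circ$ and is represented by a cycle in $\K(M)$. By Lemma~\ref{L:nil} we have $\res(f^{\otimes n})=0$ for some $n$. Apply Theorem~\ref{T:detect}.
\end{proof}

\section{Applications}

\subsection{Generation of tensor ideals: } Write $\langle M\rangle$ for the thick tensor ideal of $\D$ generated by $M$.

\begin{thm}\label{T:generate} For $M,M'\in\D$, we have $M\in\langle M'\rangle$ if and only if $\X(M)\subseteq\X(M')$. In particular, a module $M\in\F$ is projective if and only if $\X(M)\subseteq\{0\}$.
\end{thm}

\begin{proof} Necessity follows from Proposition~\ref{P:rank}(a). For the converse, complete the evaluation map to a triangle
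\begin{equation}\label{E:theta}
M'^*\otimes M'\longrightarrow k\xrightarrow{\ \theta\ }J\longrightarrow .
\end{equation}
The map $\DS_z(\theta)$ is zero if $z\in\X(M')$, and it is an isomorphism otherwise. So $\theta\otimes\coev_M$ is killed by every $\DS_z$. By Theorem~\ref{T:nil} and the braiding, $\theta^{\otimes n}\otimes\coev_M^{\otimes n}=0$ for some $n$. The map $\coev_M^{\otimes n}\otimes\mathrm{id}_M$ is a split monomorphism, so $\theta^{\otimes n}\otimes\mathrm{id}_M=0$. Thus a shift of $M$ is a summand of $\operatorname{cone}(\theta^{\otimes n})\otimes M$, which lies in $\langle M'\rangle$ by the octahedral axiom.

For the last statement take $M'$ to be a typical simple module. Then $\X(M')=\{0\}$, and $\langle M'\rangle$ consists of the bounded complexes of projectives. A module of finite projective dimension in $\F$ is projective.
\end{proof}

\subsection{Realizability: }\label{S:real} Call a subset of $\f_{\1}$ \emph{realizable} if it equals $\X(M)$ for some $M\in\D$. Direct sums and tensor products show that finite unions and intersections of realizable sets are realizable.

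\begin{prop}\label{P:basic}
\begin{itemize}
\item[(a)] If $C\subseteq k^r$ is a $W_S$-stable closed cone, then $t^{-1}(C)$ is realizable.
\item[(b)] If $\lambda\in X^+$ and $z\in\X(L(\lambda))$, then $\rk z\le\operatorname{atyp}(\lambda)$.
\item[(c)] The set $\{z:\rk z\le u\}$ is realizable for $0\le u\le r$.
\end{itemize}
\end{prop}

\begin{proof} (a) The cone $C$ is cut out by homogeneous invariants $\zeta$, and these are classes in $\HH^\bullet(U,k)$ by Theorem~\ref{T:ring}. As in Carlson's construction, the rank variety of $\operatorname{cone}(\zeta)$ is the zero set of $\zeta\circ t$.

(b) If $\DS_z(L_\f(\mu))\ne0$, then $\mu+\rho$ is orthogonal to $\alpha_i$ for all $i\in I(z)$, so $\operatorname{atyp}(\mu)\ge\rk z$. Apply Lemma~\ref{L:layer} to the kernel of $\DS_z$.

(c) For $u=0$ take a typical module, and for $u=r$ take $k$. Otherwise $\g$ is $\mathfrak{gl}$ or $\mathfrak{osp}$. Let $\lambda=\sum_{i\le r-u}(a_i\epsilon_i+b_i\delta_i)$, where $(a_i)$ and $(b_i)$ are strictly decreasing sequences of positive integers. Classically, $\lambda$ is the weight of a highest weight vector in the Schur power of the natural module with Frobenius coordinates $(a_i-1\mid b_i)$. So $\lambda\in X^+$. For generic $a_i,b_i$, the isotropic roots orthogonal to $\lambda+\rho$ involve only indices greater than $r-u$, and hence $\operatorname{atyp}(\lambda)\le u$. On the other hand $L(\lambda)$ has the $U_\f$-summand $L_\f(\lambda)$, whose rank variety contains every $z$ with $I(z)\subseteq\{r-u+1,\dots,r\}$. By (b) and $N$-stability, $\X(L(\lambda))=\{\rk\le u\}$.
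\end{proof}

In particular the sets
\[
Y(u,s)=\{z:\ \rk z\le u,\text{ and at most $s$ of the $t_i(z)$ are nonzero}\}
\]
are realizable. They suffice when $W_S$ contains all sign changes. In Type I we must also distinguish the $x_i$ from the $y_i$.

\subsection{Type I: } In this subsection $\g$ is $\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2|2n)$. Let $\rk_+z$ and $\rk_-z$ be the numbers of nonzero coordinates $x_i(z)$ and $y_i(z)$ respectively. We will show that the transfer respects these two ranks, and use it to split rank varieties into pieces.

\begin{lem}\label{L:ind} There is a constant $c$ with the following property. For every $\chi\in\Z S$ there are $G(\chi)\in\D$ and a morphism $\varepsilon$ in $\D_\f$ from $G(\chi)$ to the one-dimensional module $k_\chi$, such that:
\begin{itemize}
\item[(a)] every morphism $k\to k_\chi[n]$ in $\D_\f$ equals $\varepsilon[n]\circ\res\eta$ for some $\eta:k\to G(\chi)[n]$ in $\D$;
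\item[(b)] the cohomology of $G(\chi)$ lies in degrees $0\le i<|W|$, and its weights are within distance $c$ of the convex hull of $W\chi$.
\end{itemize}
\end{lem}

\begin{proof} Inflate $k_\chi$ to the Hopf subalgebra $U_\p$ from the proof of Lemma~\ref{L:layer}. Let $\operatorname{ind}$ be the right adjoint of restriction from locally finite weight $U$-modules to weight $U_\p$-modules. Put $G(\chi)=R\operatorname{ind}k_\chi$, with $\varepsilon$ the counit. Then (a) holds by inflation and adjunction. For projective $P\in\F$ we have
\[
\Hom_U(P,R^i\operatorname{ind}k_\chi)=\Ext^i_{U_\p}(P,k_\chi),
\]
as in the classical setting (cf.\ \cite[Section 3]{GN}). We use this to prove (b) and the finite-dimensionality of the cohomology.

Let $\lambda\in X^+$ be typical. For $\mu\in W\cdot\lambda$ the module $L_\f(\mu)$ is projective, so $M(\mu)=U_\p\otimes_{U_\f}L_\f(\mu)$ is a projective weight $U_\p$-module. By (Q2) and induction on the poset $W\cdot\lambda$, the module $L(\lambda)$ has a $U_\p$-resolution of length less than $|W|$ by finite sums of these modules. So for finite-dimensional $Q$, the space $\Ext^i_{U_\p}(L(\lambda),Q)$ is finite-dimensional, and it vanishes unless $i<|W|$ and $Q$ has a weight in $W\cdot\lambda$.

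By Zariski density there is a finite set $\Sigma\subset X^+$ on which no nonzero polynomial of degree at most $|\Delta_{\1}^+|$ vanishes identically. Given $\mu\in X^+$, we can therefore find $\nu\in\Sigma$ such that $\lambda=\mu+\nu$ is typical. Then $L(\lambda)$ is a summand of $L(\mu)\otimes L(\nu)$, so the projective module $P=L(\lambda)\otimes L(\nu)^*$ maps onto $L(\mu)$. The multiplicity of $L(\mu)$ in $R^i\operatorname{ind}k_\chi$ is thus at most $\dim\Ext^i_{U_\p}(L(\lambda),k_\chi\otimes L(\nu))$.

If this multiplicity is nonzero, then $i<|W|$ and $\lambda$ is at bounded distance from $W\chi$. Only finitely many $\mu$ occur, so $G(\chi)\in\D$. Finally, the weights of $L(\mu)$ are weights of $P$, and by \eqref{E:kac} these are at bounded distance from the convex hull of $W\lambda$.
\end{proof}

\begin{prop}\label{P:mackey} Let $M\in\D$, and let $\varphi:k\to M$ be a morphism in $\D_\f$ which factors through an object $Q=Q^\circ$ with $\X(Q)\subseteq\{\rk_+\le a\}$. Then $\DS_z(\tr\varphi)=0$ whenever $\rk_+z>a$. The same holds with $\rk_-$ in place of $\rk_+$.
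\end{prop}

\begin{proof} Choose a set $A$ of $a+1$ indices with $x_i(z)\ne0$. Put $x_A=\prod_{i\in A}x_i$ and $\chi=\sum_{i\in A}\alpha_i$. We claim that
\begin{equation}\label{E:vanish}
\Hom_{\D_\f}\big(k,\,G(n\chi)\otimes Q\,[n(a+1)]\big)=0\qquad\text{for }n\gg0.
\end{equation}
Below, $O(1)$ denotes a quantity bounded independently of $n$. Suppose that the space is nonzero. By Lemma~\ref{L:ind}(b), $\E(Q)$ is then nonzero in degree $n(a+1)+O(1)$ and some weight $-\mu$, where $\mu$ is within distance $c$ of the convex hull of $nW\chi$. So there is a monomial $\prod x_i^{u_i}y_i^{v_i}$ which acts nontrivially on one of a fixed finite set of homogeneous generators of $\E(Q)$, with
\[
\sum_i(u_i+v_i)=n(a+1)+O(1),\qquad\mu=\sum_i(u_i-v_i)\alpha_i+O(1).
\]

For the algebras at hand, $W$ acts on the $\epsilon$-coordinates by permutations. Hence the $\epsilon$-coordinates of $\mu$ have sum $n(a+1)+O(1)$, and each is at most $n+O(1)$. The first fact gives $\sum v_i=O(1)$, and the second then gives $u_i\le n+O(1)$. By Proposition~\ref{P:rank}(b), a fixed power of any product of $a+1$ distinct $x_i$ annihilates $\E(Q)$. So all but $a$ of the $u_i$ are bounded, and $\sum u_i\le na+O(1)$. This is impossible for large $n$, which proves \eqref{E:vanish}.

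By Lemma~\ref{L:ind}(a), the class $x_A^n:k\to k_{n\chi}[n(a+1)]$ lifts to a morphism $\eta$ in $\D$. By \eqref{E:vanish} we have $(\eta\otimes\mathrm{id}_M)\circ\varphi=0$. Naturality of the transfer gives $(\eta\otimes\mathrm{id}_M)\circ\tr\varphi=0$. Restricting and composing with $\varepsilon$, we find that $x_A^n$ annihilates the class of $\tr\varphi$ in $\E(M)$. Since $x_A(z)\ne0$, the assertion follows. For $\rk_-$, use the $y_i$ and $-\chi$.
\end{proof}

\begin{prop}\label{P:typeI} Every $N$-stable union of coordinate subspaces of $\f_{\1}$ is realizable.
\end{prop}

\begin{proof} We use induction on dimension. It suffices to realize $NV$ for a coordinate subspace $V$. Suppose that $V$ involves $x_i$ alone for $a$ indices, $y_i$ alone for $b$ indices, and both for $s$ indices. Then $\dim V=a+b+2s$, and
\[
NV=Y\cap\{\rk_+\le a+s\}\cap\{\rk_-\le b+s\},\qquad Y=Y(a+b+s,s).
\]
We show that $Y_1=Y\cap\{\rk_+\le a+s\}$ is realizable; the condition on $\rk_-$ is handled symmetrically. If $b=0$ then $Y_1=Y$, so assume $b>0$. Put $Y_2=Y\cap\{\rk_-<b+s\}$. Since $\rk_++\rk_-\le a+b+2s$ on $Y$, we have $Y=Y_1\cup Y_2$. The set $Y_0=Y_1\cap Y_2$ has dimension less than $\dim V$, so it is realizable by induction.

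Choose $M,M'\in\D$ with $\X(M)=Y$ and $\X(M')=Y_0$, and let $\theta:k\to J$ be as in \eqref{E:theta}. We claim that for large $n$ there is a decomposition in $\D_\f$,
\begin{equation}\label{E:split}
\theta^{\otimes n}\otimes\coev_M=\varphi_1+\varphi_2,
\end{equation}
in which $\varphi_j$ factors through an object $Q_j=Q_j^\circ$ with $\X(Q_j)\subseteq Y_j$.

For a closed $N_0$-stable cone $Z$, let $R\Gamma_Z$ denote local cohomology on dg $R$-modules. It is given by tensoring with a direct limit of Koszul complexes supported on $Z$. Let $J_\infty$ be the direct limit of the $\K(J)^{\otimes n}$ along $\theta$. By Lemma~\ref{L:nil} and the argument for Theorem~\ref{T:generate}, a power of $\theta$ vanishes after tensoring with any Koszul complex supported on $Y_0$. Thus $R\Gamma_{Y_0}J_\infty=0$. The dg module $P=J_\infty\otimes_R\K(M\otimes M^*)$ therefore satisfies $R\Gamma_{Y_0}P=0$ and $R\Gamma_YP\cong P$. The Mayer--Vietoris triangle gives $P\cong R\Gamma_{Y_1}P\oplus R\Gamma_{Y_2}P$. Decompose the class of $\coev_M$ accordingly. Its two components, and the relation between them, are defined at finite stages of the direct limits. So each component factors through a Koszul complex supported on the corresponding $Y_j$. Translating back through $\K$ gives \eqref{E:split}.

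Now regard $\psi_j=\tr\varphi_j$ as a morphism $M\to J^{\otimes n}\otimes M$ in $\D$. Then $\psi_1+\psi_2=\theta^{\otimes n}\otimes\mathrm{id}_M$, and this sum becomes an isomorphism under $\DS_z$ for $z\notin Y_0$. We apply Proposition~\ref{P:mackey} twice. If $z\in Y\setminus Y_1$, then $\DS_z(\psi_1)=0$, so $\DS_z(\psi_2)$ is an isomorphism. If $z\in Y\setminus Y_2$, then $\DS_z(\psi_2)$ is the zero map on a nonzero space. Outside $Y$, its source and target vanish. Hence $\operatorname{cone}(\psi_2)\oplus M'$ has rank variety $Y_1$.
\end{proof}

\subsection{The Balmer spectrum: } By a \emph{family} for $N$ we mean a collection of $N$-stable closed cones in $\f_{\1}$ which contains the empty set, and is closed under finite unions and under passage to smaller $N$-stable closed cones. As in \cite{BKN2}, let $N\text{-}\operatorname{Proj}R$ be the space whose points are the sets $NZ$, with $Z\neq\{0\}$ an irreducible $N_0$-stable closed cone. Its closed sets correspond to the $N$-stable closed cones. The stable category $\operatorname{Stab}\F$ is the quotient of $\D$ by the bounded complexes of projectives.

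When $\g=\mathfrak{osp}(2m|2n)$ with $m\le n$, let $\sigma$ change the signs of $\epsilon_r$ and $\delta_r$. It represents the outer automorphism of $\g$ coming from the orthogonal group. Let $N^+$ be generated by $N$ and the lift of $\sigma$, so that $N^+/N_0$ has type $B_r$.

\begin{thm}\label{T:classify}
\begin{itemize}
\item[(a)] Suppose that $\g$ is not $\mathfrak{osp}(2m|2n)$ with $2\le m\le n$. Then every $N$-stable closed cone is realizable, and
\[
\mathcal Z\longmapsto\{M\in\D:\X(M)\in\mathcal Z\}
\]
is a bijection from families for $N$ to thick tensor ideals of $\D$. Consequently
\[
\operatorname{Spc}(\operatorname{Stab}\F)\cong N\text{-}\operatorname{Proj}R .
\]
\item[(b)] In the remaining case every $N^+$-stable closed cone is realizable. If $\sigma X=X$, then $\mathcal Z\mapsto\{M:N^+\X(M)\in\mathcal Z\}$ is a bijection from families for $N^+$ to the thick tensor ideals of $\D$ which are closed under $M\mapsto{}^\sigma M$.
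\end{itemize}
\end{thm}

\begin{proof} Let $N'=N$ in case (a) and $N'=N^+$ in case (b). The group $W'=N'/N_0$ consists either of all permutations or of all signed permutations. To prove realizability, it suffices to treat $N'Z$ with $Z$ an irreducible $N_0$-stable closed cone.

Let $V$ be the smallest coordinate subspace containing $Z$. Let $I$ be the set of indices for which $V$ involves both $x_i$ and $y_i$, and put $C=t(Z)\subseteq k^I$. The map $t:V\to k^I$ is flat, so every component of $V\cap t^{-1}(C)$ dominates $C$. Over a general point of $C$, the fiber is the closure of one $N_0$-orbit, and $Z$ contains that orbit. Hence $Z=V\cap t^{-1}(C)$. We claim that
\[
N'Z=N'V\cap t^{-1}(W'C).
\]
Let $z$ lie in the right side. After translating it, we may assume that $t(z)\in C$. It lies in a translate $V'$ of $V$, with index set $I'$ say, and $t_i(z)=0$ for $i\notin I\cap I'$. Some element of $N'$ carries $V'$ to $V$ and fixes the coordinates indexed by $I\cap I'$. This element does not change $t(z)$, so it moves $z$ into $Z$. The claim follows.

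The set $t^{-1}(W'C)$ is realizable by Proposition~\ref{P:basic}(a). If $W'$ contains the sign changes, then $N'V$ is one of the sets $Y(u,s)$ of Section~\ref{S:real}. Otherwise $\g$ is $\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2|2n)$, and $N'V$ is realizable by Proposition~\ref{P:typeI}. So $N'Z$ is realizable.

In case (a), each family defines a thick tensor ideal by Proposition~\ref{P:rank}. Realizability shows that distinct families define distinct ideals. Conversely, let $\mathcal I$ be a thick tensor ideal. The sets $\X(M)$ with $M\in\mathcal I$ form a family, as one sees by taking direct sums and by tensoring with objects that realize smaller cones. By Theorem~\ref{T:generate} this family defines $\mathcal I$. The ideals of $\operatorname{Stab}\F$ correspond to the families containing $\{0\}$, and \cite[Theorem 5.2]{Bal} gives the homeomorphism.

In case (b), Lemma~\ref{L:weyl}(b) gives $\X(M\oplus{}^\sigma M)=N^+\X(M)$, and the same argument applies.
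\end{proof}

In particular the spectrum in (a) does not depend on $q$. For $\mathfrak{gl}(m|n)$ and $k=\C$ it is the space obtained in \cite{BKN2} for the Lie superalgebra itself. We expect (a) to hold for $\mathfrak{osp}(2m|2n)$ with $2\le m\le n$ as well. By Theorem~\ref{T:generate}, what remains is to realize the $N$-stable cones which are not $N^+$-stable.

\begin{thebibliography}{GGNW}

\bibitem[AC]{AC} N. Andruskiewitsch and J. Cuadra, \emph{On the structure of (co-Frobenius) Hopf algebras}, J. Noncommut. Geom. \textbf{7} (2013).

\bibitem[AY]{AY} I. Angiono and H. Yamane, \emph{The $R$-matrix of quantum doubles of Nichols algebras of diagonal type}, J. Math. Phys. \textbf{56} (2015).

\bibitem[ABIM]{ABIM} L. Avramov, R.-O. Buchweitz, S. Iyengar and C. Miller, \emph{Homology of perfect complexes}, Adv. Math. \textbf{223} (2010).

\bibitem[AYY]{AYY} S. Azam, H. Yamane and M. Yousofzadeh, \emph{Classification of finite-dimensional irreducible representations of generalized quantum groups via Weyl groupoids}, Publ. Res. Inst. Math. Sci. \textbf{51} (2015).

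\bibitem[Bal]{Bal} P. Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005).

\bibitem[BBG]{BBG} A. Beliakova, C. Blanchet and A. Gainutdinov, \emph{Modified trace is a symmetrised integral}, Selecta Math. \textbf{27} (2021).

\bibitem[BCR]{BCR} D. Benson, J. Carlson and J. Rickard, \emph{Thick subcategories of the stable module category}, Fund. Math. \textbf{153} (1997).

\bibitem[BKN1]{BKN1} B. Boe, J. Kujawa and D. Nakano, \emph{Cohomology and support varieties for Lie superalgebras}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem[BKN2]{BKN2} B. Boe, J. Kujawa and D. Nakano, \emph{Tensor triangular geometry for classical Lie superalgebras}, Adv. Math. \textbf{314} (2017).

\bibitem[Ge]{Ge} N. Geer, \emph{Etingof--Kazhdan quantization of Lie superbialgebras}, Adv. Math. \textbf{207} (2006).

\bibitem[GKP]{GKP} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{Generalized trace and modified dimension functions on ribbon categories}, Selecta Math. \textbf{17} (2011).

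\bibitem[GHSS]{GHSS} M. Gorelik, C. Hoyt, V. Serganova and A. Sherman, \emph{The Duflo--Serganova functor, vingt ans apr\`es}, arXiv:2203.00529.

\bibitem[GKMP]{GKMP} M. Gorelik, V. Kac, P. M\"oseneder Frajria and P. Papi, \emph{Denominator identities for finite-dimensional Lie superalgebras and Howe duality for compact dual pairs}, Jpn. J. Math. \textbf{7} (2012); arXiv:1102.3785.

\bibitem[GGNW]{GGNW} D. Grantcharov, N. Grantcharov, D. Nakano and J. Wu, \emph{On BBW parabolics for simple classical Lie superalgebras}, Adv. Math. \textbf{381} (2021).

\bibitem[GN]{GN} N. Grantcharov and D. Nakano, \emph{Cohomology and representation theory for Lie superalgebras}, arXiv:2610.25642.

\bibitem[HN]{HN} M. Hamil and D. Nakano, \emph{The homological spectrum and nilpotence theorems for Lie superalgebra representations}, arXiv:2404.04457.

\bibitem[He]{He} I. Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra \textbf{323} (2010); arXiv:0710.4521.

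\bibitem[HY1]{HY1} I. Heckenberger and H. Yamane, \emph{A generalization of Coxeter groups, root systems, and Matsumoto's theorem}, Math. Z. \textbf{259} (2008).

\bibitem[HY2]{HY2} I. Heckenberger and H. Yamane, \emph{Drinfel'd doubles and Shapovalov determinants}, Rev. Un. Mat. Argentina \textbf{51} (2010); arXiv:0810.1621.

\bibitem[Ho]{Ho} M. Hopkins, \emph{Global methods in homotopy theory}, in: Homotopy theory (Durham, 1985), London Math. Soc. Lecture Note Ser. \textbf{117}, 1987.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. \textbf{6}, Amer. Math. Soc., 1996.

\bibitem[Kac]{Kac} V. Kac, \emph{Representations of classical Lie superalgebras}, in: Lecture Notes in Math. \textbf{676}, Springer, 1978.

\bibitem[KW]{KW} V. Kac and M. Wakimoto, \emph{Integrable highest weight modules over affine superalgebras and number theory}, in: Lie theory and geometry, Progr. Math. \textbf{123}, 1994.

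\bibitem[LNZ]{LNZ} G. Lehrer, D. Nakano and R. Zhang, \emph{Detecting cohomology for Lie superalgebras}, Adv. Math. \textbf{228} (2011).

\bibitem[Ra]{Ra} D. Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra \textbf{92} (1985).

\bibitem[SS]{SS} V. Serganova and A. Sherman, \emph{Splitting quasireductive supergroups and volumes of supergrassmannians}, arXiv:2206.07693.

\bibitem[SSV]{SSV} V. Serganova, A. Sherman and D. Vaintrob, \emph{Sylow theorems for supergroups}, arXiv:2404.11077.

\bibitem[SV]{SV} V. Serganova and D. Vaintrob, \emph{Localization for CS manifolds and volume of homogeneous superspaces}, arXiv:2212.07503.

\end{thebibliography}

\end{document}
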